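\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\Te}{\Theta}
\newcommand{\wti}{\widetilde}
\newcommand{\tozero}{\underset{z\to 0}{=}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of uniqueness results for CMV operators]
{A Short Proof of Borg--Marchenko-type Uniqueness Results for CMV Operators
with Matrix-Valued Verblunsky Coefficients}
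\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the local and global
Borg--Marchenko-type theorems of Clark, Gesztesy, and Zinchenko for
full-lattice CMV operators with matrix-valued Verblunsky coefficients. Each
Taylor coefficient of the Green's matrix is a finite sum over closed walks on
$\Z$, and the outermost Verblunsky coefficients occur, linearly, in just two
terms of this sum. The theorems follow by induction, without Weyl--Titchmarsh
theory, orthogonal polynomials, or Riccati equations.

The same induction gives the half-lattice theorem and the converse of the local
theorem, and it shows that the invertibility assumptions in the latter are
necessary.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

The model for the results discussed here is the theorem of Borg \cite{Bo52} and
Marchenko \cite{Ma50}, according to which the potential of a half-line
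Schr\"odinger operator is determined by its Weyl--Titchmarsh function. Simon
\cite{Si99} found a local version: if the difference of two such functions is
$O\big(e^{-2a\operatorname{Im}(z^{1/2})}\big)$ as $z\to\infty$ along a suitable
ray, then the potentials agree a.e.\ on $[0,a]$. Short proofs are due to
Gesztesy and Simon \cite{GS00} and to Bennewitz \cite{Be01}. For matrix-valued
Schr\"odinger, Jacobi, and Dirac-type operators on the whole line, Gesztesy,
Kiselev, and Makarov \cite{GKM02} obtained analogous theorems in which the data
are taken from the Green's matrix.

We are concerned with the unitary counterparts of Jacobi operators, named after
Cantero, Moral, and Vel\'azquez \cite{CMV03}; see \cite{Si05} for their theory.
Let $m\in\N$ and let $\al=\{\al_k\}_{k\in\Z}$ be a sequence of complex
$m\times m$ matrices with operator norms $\|\al_k\|<1$. The associated CMV
operator $\U$ on $\ell^2(\Z)^m$ is defined in \eqref{2.2} below. Writing
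$A(k,k')$ for the $m\times m$ blocks of an operator $A$ on $\ell^2(\Z)^m$, we
set, for $k\in\Z$ and $|z|<1$,
\begin{equation}\label{1.1}
g(z,k)=(\U-zI)^{-1}(k,k),\quad
h(z,k)=\begin{cases}
(\U-zI)^{-1}(k-1,k), & k \text{ odd},\\
(\U-zI)^{-1}(k,k-1), & k \text{ even}.
\end{cases}
\end{equation}
The next two statements are the principal results of Clark, Gesztesy, and
Zinchenko \cite[Theorems 1.3 and 1.4]{CGZ07}, who treated the case $m=1$ in
\cite{CGZ08}.

\begin{theorem}\label{t1.1}
Let $k_0\in\Z$. The sequence $\al$, and with it $\U$, is uniquely determined by
\begin{enumerate}[$(i)$]
\item the functions $g(\cdot,k_0)$ and $h(\cdot,k_0)$ near $z=0$, provided
$h(0,k_0)$ is invertible;
\item the functions $g(\cdot,k_0-1)$ and $g(\cdot,k_0)$ near $z=0$ together
with $\al_{k_0}$, provided $\al_{k_0}$ is invertible.
\end{enumerate}
\end{theorem}

When two sequences $\al^{(1)}$, $\al^{(2)}$ are compared, $X^{(\ell)}$ stands
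for the quantity $X$ formed from $\al^{(\ell)}$, and we abbreviate
$\de X=X^{(1)}-X^{(2)}$.

\begin{theorem}\label{t1.2}
Let $\al^{(1)}$, $\al^{(2)}$ be two sequences as above, $k_0\in\Z$, and
$N\in\N$.
\begin{enumerate}[$(i)$]
\item Suppose that one of $h^{(1)}(0,k_0)$, $h^{(2)}(0,k_0)$ is invertible and
that
\begin{equation}\label{1.2}
\|\de g(z,k_0)\|+\|\de h(z,k_0)\|\tozero o(z^N).
\end{equation}
Then $\al^{(1)}_k=\al^{(2)}_k$ for $k_0-N\le k\le k_0+N+1$.
\item Suppose that $\al^{(1)}_{k_0}=\al^{(2)}_{k_0}$ is invertible and that
\begin{equation}\label{1.3}
\|\de g(z,k_0-1)\|+\|\de g(z,k_0)\|\tozero o(z^N).
\end{equation}
Then $\al^{(1)}_k=\al^{(2)}_k$ for $k_0-N-1\le k\le k_0+N+1$.
\end{enumerate}
\end{theorem}

The only earlier proof of these theorems known to us is the one in
\cite{CGZ07}. It establishes a half-lattice uniqueness theorem by means of
matrix-valued orthogonal Laurent polynomials, expresses the Green's matrix
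through the two half-lattice Weyl--Titchmarsh functions, and then solves for
these functions. In case $(ii)$ the last step leads to a matrix Riccati
equation, which requires a fixed point argument and a perturbation estimate.
The proof below needs none of these steps. It consists of the Neumann series,
one lemma obtained by multiplying out a product of block matrices, and an
induction in which every step after the first is linear.

The technique has well-known antecedents. For scalar half-lattice operators,
Verblunsky's formula (cf.\ \cite[Theorem 1.5.5]{Si05}) states that the $n$th
moment of the spectral measure is a nonzero multiple of the $n$th Verblunsky
coefficient plus a function of the preceding ones. Jang and Song \cite{JS24}
expand these moments over lattice paths, and Cedzich, Gr\"unbaum, Vel\'azquez,
Werner, and Werner \cite{CGVWW16} count paths for block CMV matrices to prove
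Khrushchev formulas. Sums over walks weighted by reflection and transmission
coefficients are standard for layered media (cf.\ Gibson \cite{Gi14}), as is
the recovery of one layer at a time (cf.\ Bruckstein and Kailath \cite{BK87}).
Sofer \cite{So26} uses a related orbit expansion to prove a Borg--Marchenko
theorem for aperiodic metric graphs. What we add is a two-sided, matrix-valued
form of Verblunsky's formula, Lemma \ref{l2.2}, and the observation that it
separates the left unknown from the right one for both sets of data. No result
from the works just cited is used in the proof.

Section \ref{s2} contains the definition of $\U$ and the formula for the Taylor
coefficients of its Green's matrix. In Section \ref{s3} we prove a slightly
stronger form of Theorem \ref{t1.2} and deduce from it Theorem \ref{t1.1} and
the half-lattice result.

\section{The Green's Matrix of CMV Operators with Matrix-Valued Verblunsky
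Coefficients}\label{s2}

To cover half-lattices at the same time, we allow one coefficient to have norm
one.

\begin{hypothesis}\label{h2.1}
Let $m\in\N$, $k_0\in\Z$, and $\al=\{\al_k\}_{k\in\Z}\subset\C^{m\times m}$,
where $\|\al_{k_0}\|\le 1$ and $\|\al_k\|<1$ for $k\ne k_0$.
\end{hypothesis}

With the conventions of \cite{CGZ07}, put
\begin{equation}\label{2.1}
\rho_k=(I_m-\al_k^*\al_k)^{1/2},\quad
\wti\rho_k=(I_m-\al_k\al_k^*)^{1/2},\quad
\Te_k=\begin{pmatrix}-\al_k&\wti\rho_k\\ \rho_k&\al_k^*\end{pmatrix},
\quad k\in\Z.
\end{equation}
The matrices $\rho_k$, $\wti\rho_k$ are invertible if $\|\al_k\|<1$, and
$\Te_k$ is unitary because $\wti\rho_k\al_k=\al_k\rho_k$. Letting $\Te_k$ act
on the pair of sites $k-1,k$, one defines unitary operators on $\ell^2(\Z)^m$
by
\begin{equation}\label{2.2}
\V=\bigoplus_{k\text{ even}}\Te_k,\quad
\W=\bigoplus_{k\text{ odd}}\Te_k,\quad \U=\V\W.
\end{equation}
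In particular,
\begin{equation}\label{2.3}
(\U-zI)^{-1}=\sum_{n=1}^\infty z^{n-1}(\U^*)^n,\quad |z|<1.
\end{equation}

We first move $k_0$ to the origin. Let
\begin{equation}\label{2.4}
\be_k=\begin{cases}\al_{k_0+k}, & k_0\text{ odd},\\
\al_{k_0+k}^*, & k_0\text{ even},\end{cases}\quad k\in\Z.
\end{equation}
\emph{From now on $\rho_k$, $\wti\rho_k$, $\Te_k$, $\V$, and $\W$ are formed
from $\be$}, while $\U$, $g$, and $h$ continue to refer to $\al$. Set
\begin{equation}\label{2.5}
\T=\W\V,\quad
C_n=\begin{pmatrix}\T^n(-1,-1)&\T^n(-1,0)\\ \T^n(0,-1)&\T^n(0,0)\end{pmatrix},
\quad n\in\N,
\end{equation}
and let $c_n$ be the second block row of $C_n$. A shift by an odd integer
interchanges the two direct sums in \eqref{2.2}, and replacing a coefficient by
its adjoint replaces the block in \eqref{2.1} by its adjoint. Hence, after a
shift by $k_0$, the operator $\T$ equals $\U$ for odd $k_0$ and $\U^*$ for even
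$k_0$. By \eqref{1.1} and \eqref{2.3}, the coefficients of $z^{n-1}$ in
$g(z,k_0-1)$, $h(z,k_0)$, and $g(z,k_0)$ are therefore
\begin{equation}\label{2.6}
\T^n(-1,-1),\quad \T^n(0,-1),\quad \T^n(0,0),
\end{equation}
respectively, if $k_0$ is even, and the adjoints of these matrices if $k_0$ is
odd.

Next, for $n\in\N$ we introduce
\begin{equation}\label{2.7}
L_n=\rho_{-1}\cdots\rho_{-n+1}\,\be_{-n}^*\,\wti\rho_{-n+1}\cdots\wti\rho_{-1},
\quad
R_n=-\wti\rho_1\cdots\wti\rho_{n-1}\,\be_n\,\rho_{n-1}\cdots\rho_1,
\end{equation}
so that $L_1=\be_{-1}^*$ and $R_1=-\be_1$.

\begin{lemma}\label{l2.2}
Assume Hypothesis \ref{h2.1}. Then
\begin{align}
C_n&=\begin{pmatrix}L_n&0\\0&R_n\end{pmatrix}\Te_0+E_n,\quad n\ge1,
\label{2.8}\\
c_n&=\big(-\be_1\rho_0L_{n-1},\;R_n\big)\Te_0+e_n,\quad n\ge2,\label{2.9}
\end{align}
where $E_1=0$, $E_n$ depends only on $\be_{-n+1},\dots,\be_{n-1}$, and $e_n$
depends only on $\be_{-n+2},\dots,\be_{n-1}$.
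\end{lemma}

\begin{proof}
Since $\V$ acts as $\Te_0$ on the sites $-1,0$, one has $C_n=S_n\Te_0$, where
\begin{equation}\label{2.10}
S_n(x_1,x_{2n})=\sum_{x_2,\dots,x_{2n-1}\in\Z}
\W(x_1,x_2)\V(x_2,x_3)\cdots\W(x_{2n-1},x_{2n}),\quad x_1,x_{2n}\in\{-1,0\}.
\end{equation}
Regard the site $x$ as the edge joining the integers $x$ and $x+1$. Then
$\Te_k$ acts on the two edges that meet at $k$. Thus $\W(x,y)=0$ unless the
edges $x,y$ have the same odd endpoint, and $\V(x,y)=0$ unless they have the
same even endpoint. The even endpoint of $x_1$ and of $x_{2n}$ is $0$.
Consequently, a term in \eqref{2.10} vanishes unless $x_1,\dots,x_{2n}$ are the
successive edges of a closed walk
\[
(p_0,p_1,\dots,p_{2n}),\quad p_0=p_{2n}=0,\quad |p_i-p_{i-1}|=1.
\]
For such a walk, the $i$th factor in \eqref{2.10} is an entry of $\Te_k$ with
$k=p_i$, namely,
\[
\begin{array}{c|cc}
 & p_{i+1}=k-1 & p_{i+1}=k+1\\ \hline
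p_{i-1}=k-1 & -\be_k & \wti\rho_k\rule{0pt}{11pt}\\
p_{i-1}=k+1 & \rho_k & \be_k^*
\end{array}
\]
So the term of a walk depends only on those $\be_k$ for which the walk visits
$k$.

All these walks stay in $[-n,n]$, and only two of them reach $-n$ or $n$:
\[
(0,-1,\dots,-n,\dots,-1,0)\quad\text{and}\quad(0,1,\dots,n,\dots,1,0).
\]
The first contributes $L_n$ to $S_n(-1,-1)$, and the second contributes $R_n$
to $S_n(0,0)$. For $n=1$ there are no other walks. This proves \eqref{2.8}.

Now let $n\ge2$. The second row of $S_n$ collects the walks with $p_1=1$. To
visit a point $k<0$ and return, such a walk needs at least $2+2|k|$ steps.
Hence the only one that goes below $-n+2$ is
\[
(0,1,0,-1,\dots,-n+1,\dots,-1,0),
\]
and it contributes $-\be_1\rho_0L_{n-1}$ to $S_n(0,-1)$. Apart from this walk
and the one contributing $R_n$, all walks with $p_1=1$ stay in $[-n+2,n-1]$.
This proves \eqref{2.9}.
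\end{proof}

\section{Borg--Marchenko-type Uniqueness Results on $\Z$ and on
Half-Lattices}\label{s3}

We begin with the full lattice. The following result contains Theorem
\ref{t1.2} and its converse.

\begin{theorem}\label{t3.1}
Assume Hypothesis \ref{h2.1} for $\al^{(1)}$ and $\al^{(2)}$, with the same
$k_0$, and let $N\in\N\cup\{0\}$.
\begin{enumerate}[$(i)$]
\item If one of $h^{(1)}(0,k_0)$, $h^{(2)}(0,k_0)$ is invertible, then
\eqref{1.2} holds if and only if $\de\al_k=0$ for $k_0-N\le k\le k_0+N+1$.
\item If $\al^{(1)}_{k_0}=\al^{(2)}_{k_0}$ is invertible, then \eqref{1.3}
holds if and only if $\de\al_k=0$ for $k_0-N-1\le k\le k_0+N+1$.
\end{enumerate}
\end{theorem}

\begin{proof}
We drop the superscripts on quantities known to be the same for both sequences.
Since $\rho_k$ and $\wti\rho_k$ are invertible for $k\ne0$, \eqref{2.7} shows
that
\begin{equation}\label{3.1}
\begin{aligned}
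&\text{if $\de\be_k=0$ for $0<k<n$, then }\ \de R_n=0\iff\de\be_n=0,\\
&\text{if $\de\be_{-k}=0$ for $0<k<n$, then }\ \de L_n=0\iff\de\be_{-n}=0.
\end{aligned}
\end{equation}

{\it Case} $(i)$. By \eqref{2.6}, condition \eqref{1.2} says that $\de c_n=0$
for $1\le n\le N+1$. By \eqref{2.8},
\[
c_1=(u,v),\quad u=-\be_1\rho_0,\quad v=-\be_1\be_0^*,
\]
and $u$ is $h(0,k_0)$ or its adjoint. If $u$ is invertible, then
$q=u^{-1}v=\rho_0^{-1}\be_0^*$ satisfies $I_m+qq^*=\rho_0^{-2}$, so that $c_1$
determines
\[
\rho_0=(I_m+qq^*)^{-1/2},\quad \be_0=q^*\rho_0,\quad \be_1=-u\rho_0^{-1}.
\]
Thus $\de c_1=0$ if and only if $\de\be_0=\de\be_1=0$.

Next, let $n\ge2$ and suppose that $\de\be_k=0$ for $-n+2\le k\le n-1$. Then
\eqref{2.9} yields
\begin{equation}\label{3.2}
\de c_n=\big(u\,\de L_{n-1},\;\de R_n\big)\Te_0.
\end{equation}
As $u$ and $\Te_0$ are invertible, \eqref{3.1} shows that $\de c_n=0$ if and
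only if $\de\be_{-n+1}=\de\be_n=0$. By induction, $\de c_1,\dots,\de c_{N+1}$
vanish if and only if $\de\be_k=0$ for $-N\le k\le N+1$.

{\it Case} $(ii)$. By \eqref{2.6}, condition \eqref{1.3} says that the diagonal
blocks of $\de C_n$ vanish for $1\le n\le N+1$. Suppose that $\de\be_k=0$ for
$|k|<n$, which for $n=1$ is true by assumption. By \eqref{2.8}, the diagonal
blocks of $\de C_n$ are then
\begin{equation}\label{3.3}
-(\de L_n)\be_0\quad\text{and}\quad(\de R_n)\be_0^*.
\end{equation}
As $\be_0$ is invertible, \eqref{3.1} shows that they vanish if and only if
$\de\be_{-n}=\de\be_n=0$. By induction, \eqref{1.3} holds if and only if
$\de\be_k=0$ for $|k|\le N+1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t1.1} and \ref{t1.2}]
Theorem \ref{t1.2} is the ``only if'' part of Theorem \ref{t3.1}. Two sequences
with the same data in Theorem \ref{t1.1} satisfy the assumptions of the
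corresponding part of Theorem \ref{t1.2} for every $N$, and hence coincide.
\end{proof}

\begin{remark}\label{r3.2}
$(i)$ The invertibility assumptions in Theorem \ref{t1.2} are necessary for
every sequence and every $N\in\N$. Indeed, if $h(0,k_0)$ is singular, choose a
small matrix $X\ne0$ with $uX=0$ and alter only $\be_{-N}$, in such a way that
$\de L_N=X$. By \eqref{3.2}, condition \eqref{1.2} holds although
$\de\al_{k_0-N}\ne0$. If $\al_{k_0}$ is singular, choose a small $X\ne0$ with
$X\be_0^*=0$ and alter only $\be_{N+1}$, in such a way that $\de R_{N+1}=X$. By
\eqref{3.3}, condition \eqref{1.3} holds although $\de\al_{k_0+N+1}\ne0$.

$(ii)$ Lemma \ref{l2.2} and Theorem \ref{t3.1} remain valid, with the same
proofs, if the $\al_k$ are operators on an arbitrary Hilbert space and
``invertible'' is read as ``boundedly invertible.''
\end{remark}

We conclude with the half-lattice theorem \cite[Theorem 4.2]{CGZ07}. It is an
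ingredient of the original proof of Theorem \ref{t1.2}, but here it is a special
case of Theorem \ref{t3.1}. Replacing $\al_k$ by $I_m$ makes the corresponding
block in \eqref{2.1} diagonal, and $\U$ decouples into
$\U_{-,k-1}\oplus\U_{+,k}$, acting on the sites $\le k-1$ and $\ge k$,
respectively. The half-lattice Weyl--Titchmarsh functions are
\begin{equation}\label{3.4}
m_\pm(z,k)=\pm\big[I_m+2z(\U_{\pm,k}-zI)^{-1}(k,k)\big],\quad |z|<1.
\end{equation}

\begin{corollary}\label{c3.3}
Suppose that $\|\al_k^{(\ell)}\|<1$ for $k\in\Z$, $\ell=1,2$, and let
$k_0\in\Z$, $N\in\N$. Then
\begin{align}
\de m_+(z,k_0)\tozero o(z^N)&\iff \de\al_k=0\ \text{ for }\
k_0+1\le k\le k_0+N,\label{3.5}\\
\de m_-(z,k_0)\tozero o(z^N)&\iff \de\al_k=0\ \text{ for }\
k_0-N+1\le k\le k_0.\label{3.6}
\end{align}
\end{corollary}

\begin{proof}
In both sequences replace $\al_{k_0}$ by $I_m$ and $\al_k$, $k<k_0$, by $0$.
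This does not affect $m_+(z,k_0)$, and for the new sequences one has
$\de g(z,k_0-1)=0$ and $\de m_+(z,k_0)=2z\,\de g(z,k_0)$. Hence \eqref{3.5} is
Theorem \ref{t3.1}\,$(ii)$ with $N-1$ in place of $N$. For \eqref{3.6}, replace
$\al_{k_0+1}$ by $I_m$ and $\al_k$, $k>k_0+1$, by $0$. Then $\de g(z,k_0+1)=0$
and $\de m_-(z,k_0)=-2z\,\de g(z,k_0)$, and the same theorem applies at the
site $k_0+1$.
\end{proof}

\begin{remark}\label{r3.4}
In \cite{CGZ07}, Corollary \ref{c3.3} is also expressed through functions
$M_\pm$ and $\Phi_\pm$. With the arguments $(z,k_0)$ suppressed, these are
related to $m_\pm$ by
\begin{align*}
M_+&=m_+, & \Phi_+&=I_m-2(m_++I_m)^{-1},\\
z\Phi_-^{-1}&=-I_m-2(m_--I_m)^{-1}, & M_-&=I_m+2(\Phi_-^{-1}-I_m)^{-1}.
\end{align*}
At $z=0$ the three matrices in parentheses equal $2I_m$, $-2I_m$, and
$\al_{k_0}-I_m$, all of which are invertible. Since
$A^{-1}-B^{-1}=A^{-1}(B-A)B^{-1}$, one may therefore replace $m_+$ in
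\eqref{3.5} by $M_+$ or $\Phi_+$. Likewise, one may replace $m_-$ in
\eqref{3.6} by $M_-$ or $\Phi_-^{-1}$ if $o(z^N)$ is changed to $o(z^{N-1})$.
\end{remark}

\end{document}
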